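\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\newcommand{\Pf}{\mathbf{P}}

\begin{document}
\title[The Cartan Invariant and Simplicial Volume]{The Pfaffian of the Cartan Invariant and the Simplicial Volume of Complex Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternated cup square of Cartan's angular invariant is a Pfaffian. We compute its supremum exactly, and we show that the extremal configurations are the quintuples of points on a chain. We then show that a coboundary lowers this supremum. It follows that every closed complex hyperbolic surface $M$ has simplicial volume $\|M\|>16\,\chi(M)$. This triples the lower bound of Pieters, whose upper bound is $24\,\chi(M)$.
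\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of Results}
We fix the following notation for the whole paper.
\begin{enumerate}
\item $\mathbb{B}\subset\mathbb{C}^n$, $n\geq2$, is the unit ball, and $G=PU(n,1)$ is its automorphism group.
\item $\omega$ is the invariant K\"ahler form of holomorphic sectional curvature $-1$.
\item For distinct $x,y\in\partial\mathbb{B}$ we write
\[
g(x,y):=1-\langle x,y\rangle=\rho(x,y)e^{i\varphi(x,y)},\qquad \rho>0,\quad|\varphi|<\frac{\pi}{2},
\]
and we put $\varphi(x,x):=0$.
\item The normalized \emph{Cartan invariant}, which takes values in $[-1,1]$, is
\[
c(x,y,z):=\frac{2}{\pi}\big(\varphi(x,y)+\varphi(y,z)+\varphi(z,x)\big).
\]
\end{enumerate}
Given points $x_0,x_1,\dots$ we abbreviate $c_{ijk}:=c(x_i,x_j,x_k)$, and similarly for $g$, $\rho$ and $\varphi$.

\begin{definition}(The Pfaffian cocycle)
\begin{equation}\label{pf}
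\Pf(x_0,\dots,x_4):=c_{012}\,c_{034}-c_{013}\,c_{024}+c_{014}\,c_{023}\ .
\end{equation}
\end{definition}

The cocycle $\frac{\pi^2}{3}\Pf$ represents $\omega^2$. Each of the three terms in (\ref{pf}) can reach $1$. Our first theorem says that their sum does no better.

\begin{theorem}\label{one}(The norm of the Pfaffian cocycle)\\
For all $x_0,\dots,x_4\in\partial\mathbb{B}$ we have
\[
|\Pf(x_0,\dots,x_4)|\leq1\ .
\]
Equality holds if and only if the five points are distinct and lie on a complex line.
\end{theorem}

The description of the equality case lets us go below this value in cohomology.

\begin{theorem}\label{two}(The Pfaffian cocycle is not minimal)\\
There is a bounded, alternating, $G$ invariant function $b$ on $(\partial\mathbb{B})^4$, given by (\ref{b}), and there is an $\epsilon>0$, such that
\[
\theta_n:=\sup|\Pf-\epsilon\,\delta b|<1\ .
\]
\end{theorem}

Recall that the \emph{simplicial volume} $\|N\|$ of a closed oriented manifold $N$ is the infimum of the $\ell^1$ norms of its real singular fundamental cycles.

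\begin{corollary}\label{mw}
Let $N$ be a closed, connected, oriented $4$-manifold and let $\tau:\pi_1(N)\rightarrow PU(n,1)$ be a homomorphism. Then
\[
\big|\langle\tau^*\omega^2,[N]\rangle\big|\leq\frac{\pi^2}{3}\,\theta_n\,\|N\|\ .
\]
\end{corollary}

\begin{corollary}\label{sv}
Let $M$ be the quotient of the ball in $\mathbb{C}^2$ by a torsion free cocompact lattice in $PU(2,1)$. Then
\[
\|M\|>16\,\chi(M)\ .
\]
\end{corollary}

\begin{remark}
The open problem behind this paper is to compute the universal constant $\|M\|/\chi(M)$. We do not solve it. Corollary \ref{sv} and the upper bound in \cite{pieters} place the constant in the interval $(16,24]$. Our proof that $\theta_n<1$ is by compactness and gives no numerical value for the gap.
\end{remark}

\begin{remark}
By \cite{it} the Euler number of a flat oriented bundle of rank four over $M$ is at most $\|M\|/16$ in absolute value. The earlier bounds left open the possibility that this estimate forbids a flat connection on $TM$. Corollary \ref{sv} shows that it does not.
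\end{remark}

\subsection{Background and Motivation from Bounded Cohomology}
Gromov's proportionality principle \cite{gromov} says that the ratio of the simplicial volume to the Riemannian volume of a closed manifold depends only on its universal cover. For real hyperbolic space this ratio was found by Gromov and Thurston. In dimension four there are two further symmetric spaces of noncompact type, and one of them is understood.

\medskip
\noindent\textbf{Theorem} (M. Bucher \cite{bucher})\\
\emph{A closed oriented manifold $N$ covered by $\mathbb{H}^2\times\mathbb{H}^2$ has $\|N\|=6\,\chi(N)$.}
\medskip

In that case a cocycle of least norm in the volume class is obtained by alternating the cup product of the two orientation cocycles. The corresponding candidate for the complex hyperbolic plane is $\Pf$. The cup square of the Cartan invariant was studied by Pieters, who proved the following.

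\medskip
\noindent\textbf{Theorem} (H. Pieters \cite{pieters})\\
\emph{A closed complex hyperbolic surface $M$ satisfies}
\[
\frac{16}{3}\,\chi(M)\leq\|M\|\leq24\,\chi(M)\ .
\]

In our notation the lower bound is the estimate $|\Pf|\leq3$. Heuer and L\"oh \cite{hl} extended Bucher's constant to products of arbitrary classes of degree two. This amounts to $|\Pf|\leq2$ and yields $8\,\chi(M)$. On the circle the Pfaffian of the orientation cocycle equals $\pm1$ at distinct points, a fact which Bucher and Campagnolo \cite{bc} applied to surface bundles. Theorem \ref{one} says that the bound valid on the circle persists on the whole sphere. Theorem \ref{two} says that, in contrast with $\mathbb{H}^2\times\mathbb{H}^2$, the alternated cup product does not compute the simplicial volume.

\subsection{Gram Determinants and Five Points on the Sphere}
Theorem \ref{one} is not a formal property of bounded cocycles. We will see in Section 2.2 that the sharp formal bound is $5/4$, and that a value above $1$ forces the Cartan invariants into an explicit region. To exclude that region we use two geometric inequalities. One is the sign of the Gram determinant of four null vectors, which is the source of the relations among cross ratios studied by Parker and Platis \cite{pp}. The other is Ptolemy's inequality. Eliminating the moduli $\rho_{ij}$ between them leaves an inequality among angles, and we show that it fails throughout the region.

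The cochain $b$ of Theorem \ref{two} is an elementary substitute for the Rogers dilogarithm, whose coboundary on the circle is the Pfaffian of the orientation cocycle after normalization (see \cite{gm}).

\section{The Pfaffian Cocycle}
\subsection{The Cartan Invariant and Chains}
A \emph{chain} is the intersection of $\partial\mathbb{B}$ with a complex line that meets $\mathbb{B}$. Two distinct points of $\partial\mathbb{B}$ lie on exactly one chain, and $G$ is transitive on chains. We use the following standard facts (\cite{goldman}, Chapter 7).

\medskip
\noindent\textbf{C1} \emph{The function $c$ is $G$ invariant and alternating, $\delta c=0$, and $|c|\leq1$.}

\smallskip
\noindent\textbf{C2} \emph{Three distinct points have $|c|=1$ if and only if they lie on a chain. The restriction of $c$ to a chain is its orientation cocycle.}

\smallskip
\noindent\textbf{C3} \emph{$G$ acts cocompactly on triples of distinct points.}

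\smallskip
\noindent\textbf{C4} \emph{The ratios of $\rho_{12}\rho_{34}$, $\rho_{13}\rho_{24}$ and $\rho_{14}\rho_{23}$ are $G$ invariant.}

\medskip
Cochains are homogeneous, with the usual coboundary $\delta$. We measure angles in units of $p:=\pi/2$ and write
\[
S(x):=\sin(px)\ .
\]
This function is increasing and concave on $[0,1]$.

\subsection{Bounded Cocycles on Five Points}
In this subsection $c$ may be \emph{any} alternating $2$-cocycle on the set $\mathbb{Z}/5$ with $|c|\leq1$. We introduce the nonnegative \emph{defects}
\[
e_j:=1-c_{j-1,j,j+1}\ ,\qquad f_j:=1-c_{j,j+2,j+3}\ .
\]
The cocycle identity on $\{1,2,3,4\}$ reads $e_2+f_1=e_3+f_4$. This relation and its cyclic translates say that
\[
T:=f_j+e_{j-1}+e_{j+1}
\]
does not depend on $j$. Put
\[
E:=\sum_je_j\ ,\qquad W:=\sum_je_je_{j+1}\ ,\qquad\kappa:=T-E\ ,\qquad u:=1-T\ .
\]
Then
\begin{equation}\label{defects}
\kappa+u+E=1\ ,\qquad f_j=\kappa+e_j+e_{j+2}+e_{j+3}\ .
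\end{equation}
Since $1-f_j=u+e_{j-1}+e_{j+1}$, we have
\[
\Pf=(1-e_1)(1-e_4)-(u+e_2+e_4)(u+e_1+e_3)+(1-e_0)(u+e_1+e_4)\ .
\]
Expanding gives
\begin{equation}\label{formula}
\Pf=1+\kappa u-W\ .
\end{equation}
By (\ref{pf}), $\Pf$ is alternating in the last four indices. By (\ref{formula}) it is invariant under cyclic permutations of all five. Hence $\Pf$ is alternating. Grouping the $120$ terms in the alternation of $c\cup c$ according to their middle index, we obtain
\begin{equation}\label{alt}
\mathrm{Alt}(c\cup c)=\tfrac13\,\Pf\ .
\end{equation}

\begin{proposition}\label{formal}
Assume that $\Pf\geq1$ and that at least two of the terms
\[
c_{012}c_{034}\ ,\qquad-c_{013}c_{024}\ ,\qquad c_{014}c_{023}
\]
are positive. After an even permutation of the indices, one of the following holds.
\begin{enumerate}
\item[i)] $e_j=e_{j+2}=e_{j+3}=0$ for some $j$.
\item[ii)] $\kappa>0$, $u>0$ and $\kappa u\geq W$.
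\end{enumerate}
\end{proposition}

\begin{proof}
Even permutations of $1,2,3,4$ permute the three terms transitively, so we may assume that the first and third are positive. Write $a_{ij}:=c_{0ij}$. Applying $(12)(34)$ and $(13)(24)$ if necessary, we may assume that $a_{12},a_{23},a_{34},a_{14}$ are all positive. Note that
\begin{equation}\label{tri}
c_{123}=a_{12}+a_{23}-a_{13}\leq1\ ,\qquad c_{234}=a_{23}+a_{34}-a_{24}\leq1\ .
\end{equation}
If $a_{13}\leq0$, then
\[
1\leq\Pf=a_{12}a_{34}+a_{23}a_{14}+|a_{13}|a_{24}\leq a_{12}+a_{23}+|a_{13}|=c_{123}\leq1\ .
\]
This forces $a_{34}=a_{14}=c_{123}=1$, that is, $e_4=e_0=e_2=0$. In the same way $a_{24}\leq0$ forces $e_1=e_0=e_3=0$. Both are instances of i).

Now let $a_{13}$ and $a_{24}$ be positive. Then $a_{12}a_{34}+a_{23}a_{14}>1$, so $a_{12}+a_{23}>1$ and $a_{23}+a_{34}>1$. Using (\ref{tri}) and $u=a_{12}+a_{23}+a_{34}-2$, we get
\[
\Pf\leq a_{12}a_{34}+a_{23}-(a_{12}+a_{23}-1)(a_{23}+a_{34}-1)=1+(1-a_{23})\,u\ .
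\]
If $u\leq0$ this must be an equality. Then $a_{14}=c_{123}=c_{234}=1$, which is i) with $j=0$.

If $u>0$, then (\ref{formula}) gives $\kappa u\geq W\geq0$. So either ii) holds or $\kappa=W=0$. When $W=0$ no two consecutive $e_j$ are positive, and i) holds.
\end{proof}

\begin{remark}
If $\Pf>1$ then at least two terms are positive, and the proof shows that ii) holds. Thus $\Pf\leq1+\kappa u\leq5/4$ for every cocycle with $|c|\leq1$. The value $5/4$ occurs when all $e_j=0$ and $\kappa=u=1/2$.
\end{remark}

\subsection{The Gram Determinant and Ptolemy's Inequality}
We return to the Cartan invariant. Assume that $\kappa>0$ and $u>0$. Put
\[
s_j:=S(e_j)\ ,\qquad F_j:=S(f_j)\ ,\qquad Z:=T-e_0=f_1+e_2=f_4+e_3\ .
\]
By (\ref{defects}) the numbers $f_j$ and $Z$ lie in $(0,1)$, and the $e_j$ lie in $[0,1)$.

\begin{proposition}\label{geom}
If five distinct points of $\partial\mathbb{B}$ have $\kappa>0$ and $u>0$, then
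\begin{equation}\label{star}
\begin{split}
S(Z)\sqrt{F_2F_3}\ \leq\ &\big(\sqrt{F_1F_4}+\sqrt{s_2s_3}\big)\sqrt{s_1s_4}\\
&+\big(\sqrt{F_4s_2}+\sqrt{F_1s_3}\big)\sqrt{s_0F_0}\ .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be the standard Hermitian form of signature $(n,1)$ and let $\hat x_j:=(x_j,1)$. These vectors are null, and $h(\hat x_j,\hat x_k)=-g_{jk}$. Put
\[
A:=\rho_{13}\rho_{24}\ ,\qquad B:=\rho_{12}\rho_{34}\ ,\qquad C:=\rho_{14}\rho_{23}\ .
\]

For $1\leq j\leq4$ the vector $y_j:=\hat x_j/g_{j0}$ satisfies $h(y_j,\hat x_0)=-1$. The differences $y_j-y_k$ therefore lie in $\hat x_0^{\perp}$, where $h$ is positive semidefinite. Their squared lengths are
\[
h(y_j-y_k,y_j-y_k)=2\,\mathrm{Re}\,\frac{g_{jk}}{g_{j0}g_{0k}}=\frac{2\rho_{jk}\cos(p\,c_{0jk})}{\rho_{0j}\rho_{0k}}\ .
\]
So these are the squared distances between four points of a Euclidean space. Ptolemy's inequality for those points is
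\begin{equation}\label{ptolemy}
\sqrt{AF_2F_3}\leq\sqrt{Bs_1s_4}+\sqrt{Cs_0F_0}\ .
\end{equation}

Next consider the Hermitian matrix $(g_{jk})_{1\leq j,k\leq4}$, whose diagonal is zero. It has at most one positive eigenvalue, because $-h$ has signature $(1,n)$. It has at least one, because it is nonzero and traceless. Its determinant is therefore nonpositive. Put
\[
X:=Z-e_2-e_3\ ,\qquad Y:=e_3-e_2\ .
\]
The three $4$-cycles which occur, with their conjugates, in this determinant are
\begin{align*}
g_{12}g_{23}g_{34}g_{41}&=BC\,e^{ip(c_{123}+c_{134})}=-BC\,e^{-ipZ}\ ,\\
g_{12}g_{24}g_{43}g_{31}&=AB\,e^{ip(c_{124}-c_{134})}=AB\,e^{ipY}\ ,\\
g_{13}g_{32}g_{24}g_{41}&=AC\,e^{ip(c_{124}-c_{123})}=AC\,e^{-ipX}\ .
\end{align*}
Hence
\begin{equation}\label{gram}
A^2+B^2+C^2-2AB\cos pY-2AC\cos pX+2BC\cos pZ\leq0\ .
\end{equation}
Minimizing the left hand side over all real $C$, and then instead over all real $B$, gives
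\begin{align*}
A^2S(X)^2-2AB(\cos pY-\cos pX\cos pZ)+B^2S(Z)^2&\leq0\ ,\\
A^2S(Y)^2-2AC(\cos pX-\cos pY\cos pZ)+C^2S(Z)^2&\leq0\ .
\end{align*}
By the product formula for sines,
\begin{align*}
\cos pY-\cos pX\cos pZ&=F_1F_4+s_2s_3\ ,&S(X)S(Z)&=F_1F_4-s_2s_3\ ,\\
\cos pX-\cos pY\cos pZ&=F_1s_3+F_4s_2\ ,&S(Y)S(Z)&=F_1s_3-F_4s_2\ .
\end{align*}
The roots of $t^2-2(\alpha+\beta)t+(\alpha-\beta)^2$ are $(\sqrt\alpha\pm\sqrt\beta)^2$. We conclude that
\begin{align*}
S(Z)\sqrt{B/A}&\leq\sqrt{F_1F_4}+\sqrt{s_2s_3}\ ,\\
S(Z)\sqrt{C/A}&\leq\sqrt{F_4s_2}+\sqrt{F_1s_3}\ .
\end{align*}
Substituting these bounds into (\ref{ptolemy}) proves (\ref{star}).
\end{proof}

\subsection{A Trigonometric Estimate}
The next statement concerns real numbers only.

\begin{proposition}\label{trig}
Let $e_j\geq0$, $\kappa>0$, $u>0$ and $f_j$ satisfy (\ref{defects}). Assume that $\kappa u\geq W$ and that $e_0=\min_je_j$. Then (\ref{star}) is false.
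\end{proposition}

\begin{proof}
The hypotheses and (\ref{star}) are symmetric under $j\mapsto-j$, so we may assume that $e_1\geq e_4$. Put
\[
d:=e_0+\kappa\ ,\qquad r:=e_0+e_2+e_3\ ,\qquad v:=u+\frac r2\ .
\]
For $j=1,4$ put $t_j:=e_j+d/2$. Then $0<t_4\leq t_1$, $t_1+t_4<1$ and $0<v\leq1-t_j$. Define
\begin{align*}
\Delta_j&:=S(e_j+d)-s_j=2\cos(pt_j)\,S(d/2)\qquad(j=1,4),\\
\Gamma_1&:=S(Z+e_1+d)-s_4=2\,S(v)\,S\big(e_1+\tfrac12(f_0+\kappa)\big)\ ,\\
\Gamma_4&:=S(Z+e_4+d)-s_1=2\,S(v)\,S\big(e_4+\tfrac12(f_0+\kappa)\big)\ .
\end{align*}
The arguments in the last expressions lie in $(0,1)$, so these four numbers are positive.

We apply the identity
\[
S(\alpha+\beta)S(\beta+\gamma)=S(\alpha)S(\gamma)+S(\beta)S(\alpha+\beta+\gamma)
\]
with $(\alpha,\beta,\gamma)$ equal to $(f_4,e_3,e_1+d)$ and to $(f_1,e_2,e_4+d)$. This gives
\begin{align*}
S(Z)F_3&=F_4s_1+s_3s_4+R_1\ ,&R_1&:=F_4\Delta_1+s_3\Gamma_1>0\ ,\\
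S(Z)F_2&=F_1s_4+s_2s_1+R_4\ ,&R_4&:=F_1\Delta_4+s_2\Gamma_4>0\ .
\end{align*}
By the Cauchy--Schwarz inequality,
\[
S(Z)\sqrt{F_2F_3}\geq\sqrt{F_1F_4s_1s_4}+\sqrt{s_1s_2s_3s_4}+\sqrt{R_1R_4}\ .
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\sqrt{R_1R_4}>\big(\sqrt{F_4s_2}+\sqrt{F_1s_3}\big)\sqrt{s_0F_0}\ .
\end{equation}
This is clear if $e_0=0$. From now on all the $e_j$ are positive.

Summing the inequalities $(e_j-e_0)(e_{j+1}-e_0)\geq0$ gives $W\geq e_0(2E-5e_0)$. Using $\kappa u\geq W$ and $r\geq3e_0$, we find
\begin{align*}
dv&=e_0u+\tfrac12e_0r+\kappa u+\tfrac12\kappa r\\
&\geq e_0\big(u+\tfrac12r+2E-5e_0+\tfrac32\kappa\big)\\
&=e_0\big(1+e_1+e_4+\tfrac32r-5e_0+\tfrac12\kappa\big)\ .
\end{align*}
Since $e_4\geq e_0$ and $r\geq3e_0$, it follows that
\begin{equation}\label{dv}
dv\geq e_0(1+t_1)\geq e_0(1+t_4)\ .
\end{equation}

\medskip
\noindent\emph{Case 1: $t_1\leq2/3$.} Let $j,k\in\{1,4\}$. The concavity of $S$ gives
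\[
\Delta_j\geq pd\,\frac{\sin\pi t_j}{\pi t_j}\ ,\qquad\Gamma_k\geq2S(v)S(f_0/2)\geq S(v)F_0\geq v\,\frac{S(1-t_j)}{1-t_j}\,F_0\ .
\]
Together with (\ref{dv}) and $pe_0\geq s_0$ this yields $\Delta_j\Gamma_k\geq\psi(t_j)\,s_0F_0$, where
\[
\psi(t):=\frac{\sin\pi t}{\pi t}\cdot\frac{S(1-t)}{1-t}\cdot(1+t)\ .
\]
Each of the three factors is log-concave on $[0,1)$. Moreover $\psi(0)=1$ and $\psi(2/3)=15\sqrt3/(8\pi)>1$. Hence $\psi>1$ on $(0,2/3]$, and $\Delta_j\Gamma_k>s_0F_0$. Now (\ref{goal}) follows from the Cauchy--Schwarz inequality
\[
\sqrt{R_1R_4}\geq\sqrt{F_4s_2\,\Delta_1\Gamma_4}+\sqrt{F_1s_3\,\Delta_4\Gamma_1}\ .
\]

\medskip
\noindent\emph{Case 2: $t_1>2/3$.} Here $t_4<1/3$ and $v<1/3$. Put $y:=e_1+d$ and $q:=e_0+e_2$, so that $2/3<y<1$. We have $1-y\geq u+q$ and $\kappa u\geq W\geq e_1q$. Therefore
\[
d(1-y)\geq\kappa u+dq\geq yq\ .
\]
In particular $d(1-y)\geq\frac23q$ and $d\geq2q$. Integrating the inequality $\cos pt\geq1-t$ over $[e_j,e_j+d]$ gives $\Delta_j\geq pd(1-t_j)$. Hence
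\[
\Delta_1\geq pd(1-y)\geq\tfrac23\,pq\ ,\qquad\Delta_4\geq\tfrac23\,pd\geq\tfrac43\,pq\ .
\]
Since $f_1\geq y$ we have $F_1\geq\sqrt3/2$. Also $p^2q^2\geq4s_0s_2$. Thus
\[
F_1\Delta_1\Delta_4\geq\frac{16\sqrt3}{9}\,s_0s_2>2s_0s_2\ .
\]
Next, $S(v)\geq\frac32v$ by concavity, so $\Gamma_1\geq2S(v)S(t_1)\geq\frac{3\sqrt3}{2}v$. By (\ref{dv}),
\[
\Gamma_1\Delta_4\geq\sqrt3\,p\,dv\geq\frac{5\sqrt3}{3}\,s_0>2s_0\ .
\]
Combining the last two displays, we obtain
\[
R_1R_4\geq F_4F_1\Delta_1\Delta_4+F_1s_3\Gamma_1\Delta_4>2s_0(F_4s_2+F_1s_3)\ .
\]
Since $F_0\leq1$, this implies (\ref{goal}).
\end{proof}

\subsection{The Norm of the Pfaffian Cocycle}
\begin{proof}[Proof of Theorem \ref{one}]
Being alternating, $\Pf$ vanishes when two points coincide. For five points in cyclic order on a chain, \textbf{C2} gives $\Pf=1-1+1=1$. It remains to show that five distinct points with $\Pf\geq1$ lie on a chain.

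Suppose first that only one term of (\ref{pf}) is positive, say the first. Then that term equals $1$ and the other two vanish. Thus $|c_{012}|=|c_{034}|=1$, one of $c_{013},c_{024}$ is zero, and one of $c_{014},c_{023}$ is zero. In each of the four cases there are distinct indices $j,k,l$ with
\[
c_{0jk}=c_{0jl}=0\ ,\qquad\{k,l\}=\{1,2\}\ \text{ or }\ \{3,4\}\ .
\]
The cocycle identity gives $c_{jkl}=c_{0kl}=\pm1$. So $x_0$ and $x_j$ both lie on the chain through $x_k$ and $x_l$. This contradicts $c_{0jk}=0$.

Hence Proposition \ref{formal} applies. Alternative ii) is invariant under cyclic permutations, so in that case we could arrange that $e_0=\min_je_j$. Propositions \ref{geom} and \ref{trig} would then contradict each other. Therefore i) holds, and we may assume that $e_0=e_2=e_3=0$. By \textbf{C2} each of the triples
\[
(x_1,x_2,x_3)\ ,\qquad(x_2,x_3,x_4)\ ,\qquad(x_4,x_0,x_1)
\]
lies on a chain. Since two points determine a chain, the three chains coincide.
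\end{proof}

\subsection{Correction by a Coboundary}
For four distinct points and $\{i,j,k,l\}=\{1,2,3,4\}$ put
\begin{align*}
\sigma(ij|kl)&:=\tfrac14\,(c_{ijk}+c_{ijl})(c_{ikl}+c_{jkl})\ ,\\
w(ij|kl)&:=1-\frac{2\rho_{ij}\rho_{kl}}{\rho_{12}\rho_{34}+\rho_{13}\rho_{24}+\rho_{14}\rho_{23}}\ .
\end{align*}
The function $\sigma$ changes sign under a transposition inside either pair, and it is unchanged when the pairs are exchanged. The weight $w$ depends only on the partition into pairs. It follows that
\begin{equation}\label{b}
\begin{split}
b(x_1,x_2,x_3,x_4):=\ &w(12|34)\sigma(12|34)-w(13|24)\sigma(13|24)\\
&+w(14|23)\sigma(14|23)
\end{split}
\end{equation}
is alternating. We put $b:=0$ if two points coincide. Then $|b|\leq3$, and $b$ is $G$ invariant by \textbf{C1} and \textbf{C4}.

\begin{proposition}\label{chain}
If $\Pf(x_0,\dots,x_4)=1$, then $\delta b(x_0,\dots,x_4)>0$.
\end{proposition}

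\begin{proof}
By Theorem \ref{one} we may assume, after an even permutation, that the points are in cyclic order on the unit circle of the first coordinate axis. There $\rho$ is the Euclidean distance. Put
\[
r_j:=\frac{\rho_{j+1,j+4}\,\rho_{j+2,j+3}}{\rho_{j+1,j+3}\,\rho_{j+2,j+4}}\ ,\qquad\text{so that}\qquad r_{j-1}r_{j+1}=\frac{\rho_{j+1,j+2}\,\rho_{j+3,j+4}}{\rho_{j+1,j+3}\,\rho_{j+2,j+4}}\ .
\]
Ptolemy's theorem says that $r_j+r_{j-1}r_{j+1}=1$. Hence $0<r_j<1$, and so $r_j+r_{j+1}>1$.

For the quadruple $(x_{j+1},\dots,x_{j+4})$ the three weights in (\ref{b}) are $r_j$, $0$ and $1-r_j$. The first and last values of $\sigma$ are $1$ and $-1$. Therefore
\[
\delta b(x_0,\dots,x_4)=\sum_{j\in\mathbb{Z}/5}b(x_{j+1},\dots,x_{j+4})=\sum_{j\in\mathbb{Z}/5}(2r_j-1)>0\ .\qedhere
\]
\end{proof}

\begin{proposition}\label{cusp}
Suppose that a sequence of quintuples of distinct points converges to a quintuple having exactly three or four distinct entries. Then $\Pf-\delta b\rightarrow0$ along the sequence.
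\end{proposition}

\begin{proof}
Some limit point has multiplicity two or three. Since $\Pf-\delta b$ is alternating, we may renumber the points. So we may assume that the sets $\{x_0,x_1\}$ and $\{x_2,x_3,x_4\}$ stay a definite distance apart, and that the diameter of one of them tends to zero. In either case, for distinct $j,k\in\{2,3,4\}$,
\[
\frac{\rho_{0j}\rho_{1k}}{\rho_{0k}\rho_{1j}}\rightarrow1\ ,\qquad\frac{\rho_{01}\rho_{jk}}{\rho_{0j}\rho_{1k}}\rightarrow0\ ,\qquad\varphi_{0j}-\varphi_{0k}-\varphi_{1j}+\varphi_{1k}\rightarrow0\ .
\]
The last limit says that $c_{0jk}-c_{1jk}\rightarrow0$ and that $c_{01j}-c_{01k}\rightarrow0$. Consequently
\[
b(x_1,x_2,x_3,x_4)-b(x_0,x_2,x_3,x_4)\rightarrow0\ .
\]
The weights of the quadruple $(x_0,x_1,x_j,x_k)$ tend to $1,0,0$. Hence
\[
b(x_0,x_1,x_j,x_k)=c_{012}\,c_{0jk}+o(1)\ .
\]
It follows that $\delta b$ and $\Pf$ are both equal to $c_{012}(c_{034}-c_{024}+c_{023})+o(1)$.
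\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We claim that there is an $\eta\in(0,1)$ such that $\Pf\geq1-\eta$ implies $\delta b\geq\eta$. If not, there is a sequence of quintuples of distinct points with $\Pf\rightarrow1$ and $\limsup\delta b\leq0$. By \textbf{C3} we may assume that it converges to a quintuple with at least three distinct entries. If all five entries are distinct, then $\Pf$ and $\delta b$ are continuous at the limit, and we contradict Proposition \ref{chain}. Otherwise $\delta b\rightarrow1$ by Proposition \ref{cusp}, which is again a contradiction.

Take $\epsilon:=\eta/30$, and recall that $|\delta b|\leq15$. Where $\Pf\geq1-\eta$, Theorem \ref{one} gives $\Pf-\epsilon\,\delta b\leq1-\epsilon\eta$. Everywhere else $\Pf-\epsilon\,\delta b\leq1-\eta/2$. Since $\Pf-\epsilon\,\delta b$ is alternating, its absolute value is at most $1-\epsilon\eta$.
\end{proof}

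\subsection{The Simplicial Volume}
\begin{proof}[Proof of Corollary \ref{mw}]
The formula defining $c$ makes sense on the closed ball, and it defines a $G$ invariant cocycle there. For interior points, $\pi c$ is up to a fixed sign the integral of $\omega$ over a triangle with geodesic sides and the given vertices (see \cite{dt}). Thus $\pm\tau^*\omega$ is represented by the group cocycle
\[
(\gamma_0,\gamma_1,\gamma_2)\longmapsto\pi\,c\big(\tau(\gamma_0)\xi,\tau(\gamma_1)\xi,\tau(\gamma_2)\xi\big)\ .
\]
The class of this cocycle is independent of the point $\xi$ of the closed ball, so we may take $\xi\in\partial\mathbb{B}$.

Alternation induces the identity in real cohomology. By (\ref{alt}), the class $\tau^*\omega^2$ is therefore represented by evaluating
\[
\frac{\pi^2}{3}\,(\Pf-\epsilon\,\delta b)
\]
on the orbit of $\xi$. This gives a singular cocycle on $N$ whose absolute value on every simplex is at most $\pi^2\theta_n/3$. Pairing it with fundamental cycles proves the corollary.
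\end{proof}

\begin{proof}[Proof of Corollary \ref{sv}]
The Ricci form of $M$ is $-\frac32\omega$, so $c_1(M)=-\frac{3}{4\pi}[\omega]$. Hirzebruch proportionality gives $c_1(M)^2=3\chi(M)$. Hence
\[
\int_M\omega^2=\frac{16\pi^2}{3}\,\chi(M)>0\ .
\]
Applying Corollary \ref{mw} to the inclusion of the lattice, we obtain
\[
\|M\|\geq\frac{16}{\theta_2}\,\chi(M)>16\,\chi(M)\ .\qedhere
\]
\end{proof}

\end{document}
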